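\documentclass{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[margin=1.45in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Man}{[2]\text{-}\mathrm{Man}}
\newcommand{\IDVB}{\mathrm{IDVB}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\title[A short proof of the geometrisation in degree $2$]{A short proof
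  of the geometrisation of $\N$-manifolds of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper gives a short and self-contained proof of Jotz Lean's
  equivalence between $\N$-manifolds of degree $2$ and involutive
  double vector bundles. We realise the double vector bundle of a
  graded manifold as the set of its points with values in the exterior
  algebra on two generators. The involution exchanges these generators.

  The resulting functor is fully faithful because the functions of
  degree $2$ are the linear functions on this set that change sign
  under the involution. It is essentially surjective because a single
  second derivative decomposes any involutive double vector bundle.
  The proof needs no dualisation of double vector bundles, no cocycles
  and no prior splitting theorem.
\end{abstract}

\maketitle
\tableofcontents

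\section{Introduction}

An $\N$-manifold of degree $1$ amounts to a vector bundle. In degree
$2$, which is the degree relevant to Courant algebroids
\cite{Roytenberg02}, changes of generators are no longer linear and a
richer classical object is needed. Jotz Lean proved in
\cite[\S3.4]{Jotz18} that the category of $\N$-manifolds of degree $2$
is equivalent to the category of \emph{involutive double vector
  bundles}. These are double vector bundles with an involution that
swaps the two vector bundle structures and acts by $-1$ on the core;
they go back to Pradines \cite{Pradines77}.

Several routes to this theorem are known. The original one quotes the
decomposition theorem for double vector bundles, passes to the dual
\emph{metric} double vector bundles and their Lagrangian splittings,
and constructs the geometrisation by gluing charts. Del Carpio-Marek
\cite{delCarpio15} obtained independently a version with other signs.
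According to the accounts in \cite{Jotz18,BrGrRo16}, he goes through an
intermediate category of short exact sequences. Such sequences
describe double vector bundles by \cite{ChLiSh14}, and $\N$-manifolds
of degree $2$ by \cite[Theorem 2.5]{BuCaMeZa23}; both descriptions are
also derived in \cite{GrJoRo16}.

Three further methods work in every degree. Heuer and Jotz
\cite{HeJo23} establish equivariant decompositions and compare
cocycles. Bruce, Grabowska, Grabowski and Rotkiewicz
\cite{BrGrRo16,GrGrRo25} compose a polarisation functor, built from
iterated tangent bundles of supermanifolds, with a parity reversion;
they rely on the existence of homogeneous coordinates \cite{GrRo09}.
Vishnyakova \cite{Vishnyakova24} constructs coverings of graded
manifolds, taking graded charts as the definition of a multiple vector
bundle.

\medskip

This paper treats degree $2$ directly from the axioms. Let $\cP$ be the
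graded manifold whose functions form the exterior algebra on two
generators $\theta_1,\theta_2$ of degree $1$. We set
\[
  \cG(\cM)=\Hom(\cP,\cM).
\]
The two scalar multiplications on this set rescale $\theta_1$ and
$\theta_2$. The involution exchanges them, and it acts by $-1$ on the
core because $\theta_2\theta_1=-\theta_1\theta_2$. Since $\cG$ is a
$\Hom$-functor, there is no cocycle condition to verify and no
independence of choices to prove. Two facts then give the equivalence:
a description of the functions of degree $2$ (Lemma \ref{lem:skew}),
and an explicit formula \eqref{eq:kappa} that decomposes an involutive
double vector bundle. No intermediate category occurs, and the only
tools are the correspondence of vector bundles with locally free
sheaves and one partition of unity. In particular, we assume neither
that graded manifolds split nor that double vector bundles have charts.

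\medskip

The ingredients have the following precedents. Points with values in
exterior algebras are classical in supergeometry \cite{Schwarz84}, and
homomorphisms into a truncated graded algebra are used in
\cite{GrJoRo16} to recover graded bundles from their functions. Our
equation \eqref{eq:incidence} is the skew-symmetric form of the model
of a double vector bundle in \cite{ChLiSh14}, applied to the data of
\cite{BuCaMeZa23}. Lemma \ref{lem:skew} is the skew-symmetric form of
\cite[Proposition 3.1]{MePi19}, and functions that change sign under
the involution appear already in \cite{Jotz18}. The idea of linearising
by differentiation along scalar multiplications comes from
\cite{GrRo09}; see also the short proof of the existence of splittings
in the appendix of \cite{MePi19}. Averaging over the involution is done
in \cite{Jotz18}. Our contribution is the reduction of the whole
theorem to the three short steps in \S\S\ref{sec:functor}--\ref{sec:dec}.

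\subsection*{Outline and main results}
\textbf{Section \ref{sec:background}} defines the two categories.

\textbf{Section \ref{sec:equivalence}} constructs $\cG$ and proves that
it is an equivalence (Theorem \ref{thm:main}).

\textbf{Section \ref{sec:inverse}}, which is not needed for that proof,
writes down a canonical quasi-inverse and identifies the two functors
with those of \cite{Jotz18}.

\subsection*{Notation and conventions}
Manifolds are smooth, Hausdorff and second countable. For a vector
bundle $E\to M$, we regard the sections of $E^*$ as the fibrewise
linear functions on $E$. The wedge product is normalised by
\[
  (\xi\wedge\xi')(q_1,q_2)=(\xi\wedge\xi')(q_1\wedge q_2)
  =\xi(q_1)\xi'(q_2)-\xi(q_2)\xi'(q_1).
\]
As in \cite{Jotz18}, $\N$-manifolds of degree $2$ are called
$[2]$-manifolds.

\section{Background and definitions on $[2]$-manifolds and double
  vector bundles}\label{sec:background}

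This section fixes the objects and the morphisms on both sides. They
are the same as in \cite{Jotz18}; in particular, morphisms cover
arbitrary smooth maps.

\subsection{$[2]$-manifolds}

\begin{definition}
  A \textbf{$[2]$-manifold} $\cM$ over a manifold $M$ is a sheaf
  $C^\infty(\cM)$ of $\N$-graded, graded commutative, associative
  $C^\infty(M)$-algebras with unit that has, near each point, finitely
  many free generators $\xi_i$ of degree $1$ and $\eta_j$ of degree $2$.

  A \textbf{morphism} $\mu\colon\cM\to\cN$ consists of a smooth map
  $\mu_0\colon M\to N$ and a morphism
  $\mu^\star\colon C^\infty(\cN)\to(\mu_0)_*C^\infty(\cM)$ of sheaves of
  graded algebras that equals $\mu_0^*$ in degree $0$. The resulting
  category is $\Man$.
\end{definition}

If $\cN$ has global free generators, freeness means that a morphism
$\cM\to\cN$ is uniquely specified by a smooth map $\mu_0$ and by an
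arbitrary choice, for each generator, of a function of the same degree
on $\cM$.

Two vector bundles $Q$ and $C$ over $M$ define the \textbf{split}
$[2]$-manifold $Q[-1]\oplus C[-2]$. Its sheaf is
$\Gamma(\wedge^\bullet Q^*\otimes S^\bullet C^*)$, with $Q^*$ in degree
$1$ and $C^*$ in degree $2$. By definition, every $[2]$-manifold is
locally of this form.

\subsection{Involutive double vector bundles}

Let $Q\to M$ be a vector bundle. A \textbf{double vector bundle}
$(D;Q,Q;M)$ is a manifold $D$ with two vector bundle structures
$\pi_1,\pi_2\colon D\to Q$ that induce the same map $\Pi\colon D\to M$,
such that the structure maps of each are vector bundle morphisms for
the other \cite[\S9.1]{Mackenzie05}. We write $+_i$ and $\cdot_i$ for
the operations in the fibres of $\pi_i$. In particular, each projection
is linear on the fibres of the other one, and
$s\cdot_1t\cdot_2d=t\cdot_2s\cdot_1d$ for $s,t\in\R$ and $d\in D$.

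The \textbf{core} $C$ is the set of elements that both projections send
to zero. For $q\in Q_m$, the origin of $\pi_2\inv(q)$ lies in
$\pi_1\inv(0_m)$. Hence
\begin{equation}\label{eq:core}
  0\longrightarrow C_m\longrightarrow\pi_1\inv(0_m)
  \overset{\pi_2}{\longrightarrow}Q_m\longrightarrow0
\end{equation}
is exact for each $m\in M$. So $C$ is a vector bundle over $M$ and a
closed embedded submanifold of $D$. By the interchange law, the two
structures of $D$ induce the same operations on $C$.

\begin{definition}
  An \textbf{involutive double vector bundle} is a double vector bundle
  $(D;Q,Q;M)$ together with a vector bundle morphism $\cI$ from
  $(D,\pi_1)$ to $(D,\pi_2)$ over $\Id_Q$, such that $\cI^2=\Id_D$ and
  $\cI|_C=-\Id_C$.

  A \textbf{morphism} $\Omega\colon D\to D'$ is a smooth map that
  intertwines the involutions and is, for both structures, a vector
  bundle morphism over a vector bundle morphism $\omega\colon Q\to Q'$.
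  The resulting category is $\IDVB$.
\end{definition}

Since the involutions swap the two structures, it is enough to check
the linearity of a morphism for the first one.

\begin{example}\label{ex:decomposed}
  For vector bundles $Q$ and $C$ over $M$, the \textbf{decomposed}
  involutive double vector bundle is $Q\times_MQ\times_MC$ with
  \[
    \pi_i(q_1,q_2,c)=q_i,\qquad \cI(q_1,q_2,c)=(q_2,q_1,-c).
  \]
  The operations $+_1,\cdot_1$ act on $(q_2,c)$, and the operations
  $+_2,\cdot_2$ act on $(q_1,c)$.
\end{example}

\section{Equivalence of the two categories}\label{sec:equivalence}

In this section we define the geometrisation functor. We then show that
it is fully faithful, and finally that it is essentially surjective.

\subsection{The functor $\cG\colon\Man\to\IDVB$}\label{sec:functor}

Let $\cP=\R^2[-1]$ be the $[2]$-manifold over a point whose functions
form the exterior algebra on $\theta_1,\theta_2$. For a $[2]$-manifold
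$\cM$ and a morphism $\mu\colon\cM\to\cN$, set
\[
  \cG(\cM)=\Hom(\cP,\cM),\qquad \cG(\mu)(x)=\mu\circ x.
\]

The functions of degree $1$ and $2$ on $\cM$ form locally free sheaves,
with local bases $\{\xi_i\}$ and
$\{\eta_j\}\cup\{\xi_k\xi_l\mid k<l\}$. We can therefore write
\[
  C^\infty(\cM)^1=\Gamma(Q^*),\qquad C^\infty(\cM)^2=\Gamma(H^*)
\]
with vector bundles $Q$ and $H$ over $M$. A morphism
$x\colon\cP\to\cM$ with base point $m\in M$ satisfies
$x^\star(fa)=f(m)\,x^\star a$ whenever $f$ has degree $0$, and
$x^\star$ vanishes above degree $2$. So $x$ is given by vectors
$q_1,q_2\in Q_m$ and $h\in H_m$ through
\begin{equation}\label{eq:point}
  x^\star\xi=\xi(q_1)\theta_1+\xi(q_2)\theta_2,\qquad
  x^\star\eta=\eta(h)\,\theta_1\theta_2,
\end{equation}
for $\xi$ of degree $1$ and $\eta$ of degree $2$. For an arbitrary
triple $(q_1,q_2,h)$, multiplicativity can only fail on products of two
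functions of degree $1$. Hence $\cG(\cM)$ is the set of triples in
$Q\times_MQ\times_MH$ with
\begin{equation}\label{eq:incidence}
  (\xi\xi')(h)=(\xi\wedge\xi')(q_1,q_2)
  \qquad\text{for all }\xi,\xi'\in\Gamma(Q^*).
\end{equation}

\begin{proposition}\label{prop:functor}
  The structure of Example \ref{ex:decomposed} on $Q\times_MQ\times_MH$
  restricts to an involutive double vector bundle structure on
  $\cG(\cM)$, and $\cG$ is a functor $\Man\to\IDVB$. Moreover,
  \[
    \cG(Q[-1]\oplus C[-2])\simeq Q\times_MQ\times_MC.
  \]
\end{proposition}

\begin{proof}
  If $\cM=Q[-1]\oplus C[-2]$, then $H=\wedge^2Q\oplus C$, and
  \eqref{eq:incidence} says that the first component of $h$ is
  $q_1\wedge q_2$. Thus $\cG(\cM)$ is the image of the embedding
  \[
    Q\times_MQ\times_MC\to Q\times_MQ\times_MH,\qquad
    (q_1,q_2,c)\mapsto\bigl(q_1,q_2,(q_1\wedge q_2,c)\bigr).
  \]
  This embedding preserves both vector bundle structures and the
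  involution, because $q_1\wedge q_2$ is bilinear and skew-symmetric.
  The first claim is local in $M$, so it follows for every $\cM$.

  For a morphism $\mu$, the module maps $\mu^\star$ in degrees $1$ and
  $2$ are dual to vector bundle morphisms $\mu_1$ and $\mu_2$ over
  $\mu_0$: in local frames, transpose their matrices. By
  \eqref{eq:point}, $\cG(\mu)$ is the restriction of
  $\mu_1\times\mu_1\times\mu_2$, and so it is a morphism in $\IDVB$.
\end{proof}

\subsection{Functions of degree $2$ and morphisms}\label{sec:ff}

We call a smooth function $F$ on an involutive double vector bundle
\textbf{skew} if it is linear on the fibres of $\pi_1$ and
$F\circ\cI=-F$. It is then linear on the fibres of $\pi_2$ as well. A
function $\eta$ of degree $2$ on $\cM$ defines a skew function
$\widehat\eta$ on $\cG(\cM)$ by $\widehat\eta(q_1,q_2,h)=\eta(h)$.

\begin{lemma}\label{lem:skew}
  The map $\eta\mapsto\widehat\eta$ is a bijection from the functions of
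  degree $2$ on $\cM$ to the skew functions on $\cG(\cM)$.
\end{lemma}

\begin{proof}
  Both sides are sheaves on $M$, so we may assume that
  $\cM=Q[-1]\oplus C[-2]$. Then $\eta=\beta+\gamma$ with
  $\beta\in\Gamma(\wedge^2Q^*)$ and $\gamma\in\Gamma(C^*)$, and
  \[
    \widehat\eta(q_1,q_2,c)=\beta(q_1,q_2)+\gamma(c).
  \]
  This function determines $\beta$ and $\gamma$. Conversely, let $F$ be
  skew. Using first $+_1$ and then $+_2$, we get
  \[
    F(q_1,q_2,c)=F(q_1,q_2,0)+F(q_1,0,c)
    =F(q_1,q_2,0)+F(q_1,0,0)+F(0,0,c).
  \]
  On the right, the first term is bilinear and skew-symmetric in
  $(q_1,q_2)$, so the second term vanishes. The third term is linear in
  $c$. Hence $F$ has the required form.
\end{proof}

\begin{proposition}\label{prop:ff}
  Each morphism $\Omega\colon\cG(\cM)\to\cG(\cN)$ equals $\cG(\mu)$ for
  exactly one morphism $\mu\colon\cM\to\cN$.
\end{proposition}

\begin{proof}
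  Let $\omega$ and $\omega_0$ be the maps that $\Omega$ induces on the
  sides and on the bases. Assume first that $\cN$ has global free
  generators $\xi_i,\eta_j$. The equality $\mu\circ x=\Omega(x)$ of
  morphisms $\cP\to\cN$ can be tested on the base point and on the
  generators. By \eqref{eq:point}, it holds for all $x\in\cG(\cM)$ if
  and only if
  \[
    \mu_0=\omega_0,\qquad \mu^\star\xi_i=\xi_i\circ\omega,\qquad
    \widehat{\mu^\star\eta_j}=\widehat{\eta_j}\circ\Omega
    \qquad\text{for all }i,j.
  \]
  The function $\xi_i\circ\omega$ is fibrewise linear, so it is a
  function of degree $1$ on $\cM$. The function
  $\widehat{\eta_j}\circ\Omega$ is skew, so by Lemma \ref{lem:skew} it
  comes from exactly one function of degree $2$. By freeness, there is
  exactly one such $\mu$.

  In general, this gives a unique solution
  $\cM|_{\omega_0\inv(V)}\to\cN|_V$ for every open set $V\subseteq N$ on
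  which $\cN$ has free generators. By uniqueness these solutions agree
  on overlaps, and so they glue to a unique $\mu$.
\end{proof}

\subsection{Involutive decompositions}\label{sec:dec}

To decompose an involutive double vector bundle we need a projection
onto its core that is linear in both directions. We obtain it as a
Taylor coefficient of an arbitrary smooth projection.

\begin{proposition}\label{prop:dec}
  Every involutive double vector bundle $(D;Q,Q;M)$ with core $C$ is
  isomorphic in $\IDVB$ to $Q\times_MQ\times_MC$.
\end{proposition}

\begin{proof}
  Choose a smooth map $\phi\colon D\to C$ over $M$ with
  $\phi|_C=\Id_C$. Such a map is an extension of the tautological
  section of $\Pi^*C\to D$ from the closed submanifold $C$ to $D$; it
  exists locally, and globally by a partition of unity. After replacing
  $\phi$ with $\frac12(\phi-\phi\circ\cI)$, we have in addition
  $\phi\circ\cI=-\phi$. Define a smooth map $\kappa\colon D\to C$ over
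  $M$ by
  \begin{equation}\label{eq:kappa}
    \kappa(d)=\left.\frac{\partial^2}{\partial s\,\partial t}
    \right|_{s=t=0}\phi(s\cdot_1t\cdot_2d),
  \end{equation}
  where the derivative is taken in the vector space $C_{\Pi(d)}$. It has
  three properties.
  \begin{enumerate}
  \item $\kappa|_C=\Id_C$, since $\phi(s\cdot_1t\cdot_2c)=st\,c$ for
    $c\in C$.
  \item $\kappa\circ\cI=-\kappa$, since
    $s\cdot_1t\cdot_2\cI(d)=\cI(t\cdot_1s\cdot_2d)$.
  \item $\kappa$ is linear on each fibre of $\pi_1$. Indeed, its
    restriction to such a fibre is the differential at the origin of the
    smooth map $d\mapsto\partial_t|_{t=0}\,\phi(t\cdot_2d)$ on that
    fibre.
  \end{enumerate}
  By (2) and (3), the map
  \[
    \Phi=(\pi_1,\pi_2,\kappa)\colon D\to Q\times_MQ\times_MC
  \]
  is a morphism in $\IDVB$ over $\Id_Q$.

  For $q\in Q_m$, consider its restriction
  $\Phi_q=(\pi_2,\kappa)\colon\pi_1\inv(q)\to Q_m\oplus C_m$. By
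  \eqref{eq:core} and (1), $\Phi_{0_m}$ is bijective. Invertibility is
  an open condition, so $\Phi_{tq}$ is bijective for some $t\neq0$. Now
  $\Phi$ commutes with $t\,\cdot_2$, which maps the $\pi_1$-fibre over
  $q$ bijectively onto the $\pi_1$-fibre over $tq$, both in the source
  and in the target. Hence $\Phi_q$ is bijective. Thus $\Phi$ is an
  isomorphism of vector bundles for $\pi_1$. Its inverse intertwines the
  involutions, and so it is again a morphism in $\IDVB$.
\end{proof}

\subsection{Equivalence of categories}

The functor $\cG$ is fully faithful by Proposition \ref{prop:ff}. It is
essentially surjective by Propositions \ref{prop:dec} and
\ref{prop:functor}, which give $D\simeq\cG(Q[-1]\oplus C[-2])$. This
completes the proof of the geometrisation theorem.

\begin{theorem}[Jotz Lean \cite{Jotz18}]\label{thm:main}
  The functor $\cG=\Hom(\cP,\cdot)\colon\Man\to\IDVB$ is an equivalence
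  between the category of $[2]$-manifolds and the category of
  involutive double vector bundles.
\end{theorem}

\begin{remark}
  By Proposition \ref{prop:ff}, the splittings
  $\cM\simeq Q[-1]\oplus C[-2]$ are in bijection with the involutive
  decompositions $\cG(\cM)\simeq Q\times_MQ\times_MC$. With Proposition
  \ref{prop:dec}, we recover the fact that every $[2]$-manifold splits
  \cite{BoPo13}.
\end{remark}

\section{The inverse functor and the original construction}\label{sec:inverse}

The theorem in \cite{Jotz18} is stated for a specific pair of functors.
In this section we recover that pair from Theorem \ref{thm:main}.

\subsection{The functor $\cA\colon\IDVB\to\Man$}

For an involutive double vector bundle $(D;Q,Q;M)$, let $\cS(D)$ be the
sheaf of $C^\infty(M)$-modules of skew functions. Let
$C^\infty(\cA(D))$ be the sheaf of graded commutative
$C^\infty(M)$-algebras generated by the modules $\Gamma(Q^*)$ in degree
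$1$ and $\cS(D)$ in degree $2$, subject to the relations
\begin{equation}\label{eq:relations}
  \xi\xi'=(\xi\wedge\xi')\circ(\pi_1,\pi_2)
  \qquad\text{for }\xi,\xi'\in\Gamma(Q^*).
\end{equation}
Morphisms in $\IDVB$ act on the generators by pullback, and this
preserves the relations.

\begin{corollary}\label{cor:inverse}
  This defines a functor $\cA\colon\IDVB\to\Man$, and there are natural
  isomorphisms $\cA\circ\cG\simeq\Id$ and $\cG\circ\cA\simeq\Id$.
\end{corollary}

\begin{proof}
  Let $D=\cG(\cM)$. By Lemma \ref{lem:skew} and \eqref{eq:incidence},
  the rules $\xi\mapsto\xi$ and $\widehat\eta\mapsto\eta$ define a
  morphism $C^\infty(\cA(D))\to C^\infty(\cM)$. It is natural in $\cM$,
  since $\mu^\star\xi=\xi\circ\mu_1$ and
  $\widehat{\mu^\star\eta}=\widehat\eta\circ\cG(\mu)$. Where $\cM$ has
  free generators $\xi_i,\eta_j$, the module $\cS(D)$ has a basis
  consisting of the $\widehat{\eta_j}$ and the $\widehat{\xi_k\xi_l}$
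  with $k<l$. The relations \eqref{eq:relations} just eliminate the
  latter, so the morphism is an isomorphism.

  Every $D$ is isomorphic to some $\cG(\cM)$. Hence $\cA(D)$ is always a
  $[2]$-manifold, and $\cA\circ\cG\simeq\Id$. As $\cG$ is an
  equivalence, $\cG\circ\cA\simeq\Id$ follows.
\end{proof}

\subsection{Correspondence with metric double vector bundles}

The functors of \cite[\S3.4]{Jotz18} are defined in terms of the dual
$\mathbb E\to Q$ of $\pi_1\colon D\to Q$. This is a double vector bundle
with second side $C^*$, and it is given the metric
\[
  \langle e_1,e_2\rangle_{\mathbb E}
  =\langle e_1,d\rangle+\langle e_2,\cI(d)\rangle.
\]
Here $e_1$ and $e_2$ lie over the same element of $C^*$, and $d\in D$ is
any element such that $e_i$ lies over $\pi_i(d)$ for $i=1,2$.

The $[2]$-manifold assigned to $D$ in \cite{Jotz18} is generated by
$\Gamma(Q^*)$ in degree $1$ and by the isotropic linear sections of
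$\mathbb E\to Q$ in degree $2$. A linear section $\chi$ is the same as a
function $\ell_\chi$ on $D$ that is linear for both structures, and
\[
  \langle\chi(\pi_1d),\chi(\pi_2d)\rangle_{\mathbb E}
  =\ell_\chi(d)+\ell_\chi(\cI d).
\]
So $\chi$ is isotropic exactly when $\ell_\chi$ is skew. The product of
two generators of degree $1$ is \eqref{eq:relations}, with our
normalisation of the wedge product, and morphisms act by pullback. This
functor is therefore $\cA$. (In higher degrees, the products in
\cite{Jotz18} have to be read modulo the relations that associativity
forces.)

In the other direction, \cite{Jotz18} glues $\mathbb E$ from charts and
then dualises it. We compute these charts for $D=\cG(\cM)$. Given free
generators $\xi_i,\eta_j$, describe an element of $\mathbb E$ over $q_1$
by $(w,v,u)$, where $w_k=\xi_k(q_1)$ and the element is the linear form
$\sum_jv_j\widehat{\eta_j}+\sum_lu_l\,\xi_l\circ\pi_2$ on
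$\pi_1\inv(q_1)$. Consider a change of generators
\[
  \xi'_i=\sum_ja_{ji}\xi_j,\qquad
  \eta'_i=\sum_j\psi_{ji}\eta_j+\sum_{k<l}\rho_{kli}\,\xi_k\xi_l,
\]
and extend $\rho_{kli}$ skew-symmetrically in $k,l$. Then
\eqref{eq:incidence} gives
\[
  w=(a^t)\inv w',\qquad v=\psi v',\qquad
  u_l=(au')_l+\sum_{k,i}\rho_{kli}\,w_kv'_i,
\]
and the metric reads
$\langle(w,v,u),(\tilde w,v,\tilde u)\rangle_{\mathbb E}
=u\cdot\tilde w+\tilde u\cdot w$. These are the transition maps and the
metric of \cite{Jotz18}. There, as in Proposition \ref{prop:ff}, the
morphism assigned to $\mu$ is the one that acts by $\mu^\star$ on the
functions of degree $1$ and $2$. So the geometrisation functor of
\cite{Jotz18} is naturally isomorphic to $\cG$, and Corollary
\ref{cor:inverse} is the theorem in its original form.

\end{document}
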